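\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cU{{\mathcal U}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\boite}{\mbox{}\hfill\rule{2mm}{2mm}\medskip}

\begin{document}

\title{Dirichlet problem and Hardy classes for the conductivity equation
on general domains, at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}}
We consider the equation $\dv(\sigma A\nabla U)=0$, where $A$ is a measurable,
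symmetric, uniformly elliptic matrix and $\nabla\log\sigma\in L^n$. The domain
is any bounded domain of $\R^n$ if $n\geq3$, and any bounded domain with
uniformly perfect complement if $n=2$. We solve the Dirichlet problem in Hardy
classes for all $1<p<\infty$. The solution obeys a pointwise estimate whose
constant does not depend on the domain, except through the constant of uniform
perfectness when $n=2$. The proof rests on a comparison of elliptic measures
with sharp exponent. In the plane we also obtain a theorem on conjugate
functions which allows for infinite connectivity.

\section{Introduction}

Hardy classes were brought to bear on the Dirichlet problem for the planar
conductivity equation $\dv(\sigma\nabla U)=0$ in \cite{BLRR}, for Lipschitz
$\sigma$ on simply connected domains, and in \cite{ER} on annuli. Baratchart,
Fischer and Leblond \cite[Thm 3]{BFL} then solved this problem with $L^p$ data
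on finitely connected Dini-smooth domains, under the assumptions
\begin{equation}\label{old}
0<c\leq\sigma\leq C,\qquad \sigma\in W^{1,r},\quad r>2,\qquad r/(r-1)<p<\infty.
\end{equation}
Their solutions are those for which $|U|^p$ has a harmonic majorant. They
conjectured that \eqref{old} is optimal, and asked about higher dimensions and
matrix coefficients. Baratchart, Borichev and Chaabi \cite{BBC} went beyond
\eqref{old}: they treated $\log\sigma\in W^{1,2}$ and all $p\in(1,\infty)$,
with weighted data, on smooth simply connected planar domains. These works all
rely on complex methods.

Here we deal, in any dimension $n\geq2$, with the equation
\begin{equation}\label{div}
\dv(\sigma A\nabla U)=0\ \mbox{ in }\Omega\subset\R^n,
\qquad \nabla\log\sigma\in L^n(\Omega).
\end{equation}
The matrix $A$ is symmetric, uniformly elliptic and merely measurable. The
scalar $\sigma$ need not be bounded above or below, and no norm is assumed to be
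small. If $n\geq3$, then $\Omega$ is an \emph{arbitrary} bounded domain. If
$n=2$ its complement should be uniformly perfect. This covers all bounded
finitely connected domains without isolated boundary points, and many infinitely
connected ones.

Let $\omega^x$ be the elliptic measure of $\dv(A\nabla\cdot)$ in $\Omega$, that
is, harmonic measure when $A=I$. Our main result, Theorem \ref{main}, solves the
Dirichlet problem for \eqref{div} in the Hardy class of any exponent
$p\in(1,\infty)$. The solution with data $f\in L^p(\omega^x)$ satisfies
\begin{equation}\label{intro}
|U(x)|\leq \exp\bigl(C(p')^{n-1}\bigr)
\Bigl(\int_{\partial\Omega}|f|^p\,d\omega^x\Bigr)^{1/p},\qquad x\in\Omega,
\end{equation}
where $p'=p/(p-1)$. The constant $C$ depends only on $n$, on the ellipticity of
$A$, on $\|\nabla\log\sigma\|_{L^n}$ and, if $n=2$, on the constant of uniform
perfectness. In fact the elliptic measure of \eqref{div} is equivalent to
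$\omega^x$, and the logarithm of its density lies in the class
$\exp L^{n/(n-1)}$. Examples show that this exponent is best possible, that
$L^n$ cannot be replaced by weak $L^n$, and that the restriction on planar
domains cannot be dropped. We also extend the theorem on conjugate functions
\cite[Thm 4]{BFL} to $r=2$, all $p\in(1,\infty)$, and all planar domains as
above.

Equation \eqref{div} is a perturbation of $\dv(A\nabla\cdot)$ by the drift
$b=A\nabla\log\sigma$, and drifts have a literature of their own. For $b$ in a
Kato class, elliptic measures with and without drift are comparable on $C^{1,1}$
domains \cite{CZ,IR}. Under Carleson conditions, the $L^p$ Dirichlet problem is
solvable for some $p$ on Lipschitz domains \cite{KP}, and for a given $p$ under
smallness assumptions \cite{DPP}. Solvability for some $p$ is also preserved by
such drifts on one-sided chord-arc domains \cite{Hof}. These results use the
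geometry of the boundary, and they cover coefficients that ours do not. If
$b\in L^r$ with $r>n$, inequalities like \eqref{intro} are accessible through
Girsanov's formula, because $|b|^2$ has a bounded potential; this is no longer
so when $r=n$. For $b\in L^n$, scale invariant local estimates and a Wiener-type
criterion were established in \cite{NU,Mou,Sak}, and we use the former. We know
of no earlier comparison of elliptic measures at the critical exponent on
general domains, even for $A=I$.

Section \ref{prelim} fixes the setting and lists the local estimates we need.
In Section \ref{grad} we bound the Green potential of $g|\nabla u|$, for $u$ a
bounded solution and $g\in L^n$, independently of the domain. Because of this
independence the bound can be used between any two level sets of a solution,
which leads in Section \ref{comp} to the comparison of elliptic measures. The
Dirichlet problem and conjugate functions are the subject of Section \ref{dir}.
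Section \ref{sharp} contains the examples and Section \ref{concl} some
questions. Two technical proofs are deferred to the Appendix.

\section{Notations and preliminaries}\label{prelim}

We write $t'$ for the exponent conjugate to $t$, $\langle v\rangle_B$ for the
mean of $v$ over a ball $B$, and $\tau B$ for the concentric dilate of $B$.
Functions are real valued.

Fix $\kappa\geq3$. A bounded open set $D\subset\R^2$ is called
\emph{$\kappa$-perfect} if, whenever it contains a closed annulus
$\{r\leq|y-\xi|\leq\kappa r\}$, it also contains the disk $B(\xi,r)$. This holds
for some $\kappa$ exactly when the complement of $D$ is uniformly perfect. By
\cite[Thm 1]{Pom}, the logarithmic capacity then satisfies
\begin{equation}\label{cap}
\mbox{cap}\bigl(\overline B(\xi,r)\setminus D\bigr)\geq c(\kappa)\,r,
\qquad \xi\notin D,\ r>0.
\end{equation}
In particular $D$ is regular. If $D$ is connected, it is therefore exhausted by
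the domains where its Green function with a fixed pole exceeds a small regular
value. These are smooth, and $\kappa$-perfect by the minimum principle.

Our standing assumptions are:
\begin{equation}\label{H}\tag{H}
\begin{array}{l}
\Omega\subset\R^n \mbox{ is a bounded domain, $\kappa$-perfect if } n=2;\\
A \mbox{ is measurable and symmetric, with } \Lambda^{-1}I\leq A\leq\Lambda I;\\
\sigma=e^\lambda,\quad \lambda\in W^{1,n}_{loc}(\Omega),\quad
\Lambda\|\nabla\lambda\|_{L^n(\Omega)}\leq K<\infty.
\end{array}
\end{equation}
We put $A=I$ outside $\Omega$. Unless otherwise stated, the positive constants
$C,c,\alpha$ depend only on $n,\Lambda,K$, on $\kappa$ if $n=2$, and on
auxiliary exponents that have been fixed.

A \emph{solution} of \eqref{div} is a distributional solution
$U\in W^{1,1}_{loc}$ such that $\sigma(U^2+|\nabla U|^2)\in L^1_{loc}$. When
$\sigma\equiv1$ we speak of \emph{$A$-harmonic} functions. Since
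$W^{1,n}\subset VMO$, the function $\sigma$ agrees on each compact subset of
$\Omega$ with a Muckenhoupt $A_2$ weight. Hence solutions are continuous, they
obey the maximum principle and Harnack's inequality, and a bounded sequence of
solutions has a subsequence converging locally uniformly to a solution
\cite{FKS,HKM,Kil}.

Most of the work is done with \emph{smooth operators}, by which we mean
\[
L=\dv(A\nabla\cdot)+b\cdot\nabla,\qquad A,b\in C^\infty(\R^n),\quad
\|b\|_{L^n(\R^n)}\leq K,
\]
with $A$ as in \eqref{H}. A bounded open set $D$ is \emph{standard} if it has an
exterior cone at each boundary point and, when $n=2$, is $\kappa$-perfect. No
constant will depend on the cones or on the smoothness of $A$ and $b$. The
intersection of a standard set with a ball is standard.

The following facts are classical for such $L$ and $D$ \cite[Ch. 8]{GT}. The
Dirichlet problem with continuous data is uniquely solvable in
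$C(\overline D)$, which defines the elliptic measure $\omega_D^x$. The map
$L:W_0^{1,2}(D)\to W^{-1,2}(D)$ is an isomorphism, and $G_D=(-L)^{-1}$ preserves
positivity. If $F$ is bounded, then $G_DF$ is continuous on $\overline D$ and
zero on $\partial D$. We extend it by zero, and we define $G_DF$ for all
$F\geq0$ by monotone convergence. If $O$ is open, a nonnegative solution in
$D\cap O$ which tends to zero on $\partial D\cap O$ becomes a subsolution in $O$
when extended by zero.

Let $Q$ be a supersolution of $L$ with values in a compact subset of
$(0,\infty)$. Let $\phi>0$ be piecewise $C^1$ with $\phi'<0$, and let $\eta$ be
a cut-off function. Testing with $\eta^2\phi(Q)$ and using the Schwarz
inequality, we get
\begin{equation}\label{cacc}
\int\eta^2|\phi'(Q)|\,|\nabla Q|^2\leq C(\Lambda)
\int\frac{\phi(Q)^2}{|\phi'(Q)|}\bigl(|\nabla\eta|^2+\eta^2|b|^2\bigr).
\end{equation}

\begin{lemma}\label{local}
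Let $n\geq3$, let $L$ be a smooth operator and let $B$ be a ball.
\begin{itemize}
\item[(i)] If $v\geq0$ is a subsolution in $2B$, then
$\sup_Bv\leq C\langle v\rangle_{2B}$.
\item[(ii)] If $Q\geq0$ is a bounded supersolution in $2B$ and $0<q<n/(n-2)$,
then $\langle Q^q\rangle_B^{1/q}\leq C\inf_BQ$.
\item[(iii)] If $Lv=0$ in $B$, then $\osc_{\tau B}v\leq C\tau^\alpha\sup_B|v|$
for $0<\tau\leq1$.
\end{itemize}
\end{lemma}

Point $(i)$, and point $(ii)$ for some $q>0$, are proved in
\cite[(1.2), (1.3)]{Sak} with constants depending on $b$ only through its norm;
see also \cite{Mou,NU}. Point $(iii)$ follows from them in the usual way. The
full range of $q$ matters to us, and we derive it in Appendix \ref{appA}.

\begin{lemma}\label{pot}
Let $n\geq2$, let $L$ be smooth, $D$ standard, $F\geq0$ and $1<t<\infty$. Then
\[
\int_DG_DF\leq C|D|^{1+2/n-1/t}\|F\|_{L^t(D)}.
\]
If $n=2$, then also $\sup_D G_DF\leq C|D|^{1-1/t}\|F\|_{L^t(D)}$.
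\end{lemma}

Estimates of this kind are usually obtained by symmetrization, see the
references in \cite{Sak}. A direct proof is given in Appendix \ref{appB}.

\section{A gradient estimate}\label{grad}

\begin{proposition}\label{key}
Let $L$ be smooth, $D$ standard, and let $u\in C(\overline D)$ satisfy $Lu=0$
and $0\leq u\leq1$. Then, for every measurable $g\geq0$,
\[
G_D\bigl(g|\nabla u|\bigr)\leq C\|g\|_{L^n(D)}\quad\mbox{in }D.
\]
\end{proposition}

By monotone convergence we may assume that $g$ is bounded, with compact support
in $D$. The proof depends on the dimension.

\subsection{The case $n\geq3$}

We follow the scheme of Wiener-type estimates. At scales where the complement of
$D$ is thin, $u$ is nearly constant. At scales where it is thick, potentials
decay.

We estimate the potential at a point of $D$, which we take as the origin. For
$m\in\Z$, put $B_m=B(0,2^m)$ and $D_m=D\cap B_m$. Define
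\[
P_m(y)=\omega^y_{D_m}(\partial D\cap B_m)\ \mbox{ on }D_m,\qquad
P_m=1\ \mbox{ on }B_m\setminus D,\qquad c_m=\inf_{B_{m-1}}P_m.
\]
Then $P_m$ is a continuous supersolution in $B_m$, $P_m\leq P_{m+1}$, and
$0\leq c_m\leq1$. Also $c_m=0$ for $m$ near $-\infty$ and $c_m=1$ for $m$ near
$+\infty$. Comparing boundary values on $\partial D_{m-1}$, we find that
$1-P_m\leq(1-c_m)(1-P_{m-1})$ in $D_{m-1}$. Therefore
\begin{equation}\label{surv}
1-P_m(0)\leq e^{-w_m},\qquad w_m=\sum_{j\leq m}c_j.
\end{equation}
We fix $s=(n-1)/n$ and $q$ with $(n-1)/(n-2)<q<n/(n-2)$. With $\alpha$ as in
Lemma \ref{local}, we set
\[
o_k=\sum_{m>k}2^{-\alpha(m-k)}c_m,\qquad\mbox{so that }0<o_k\leq C.
\]

{\it Step 1: $u$ is close to a constant on $D_k$.}
Extend $u$ to a continuous function $\R^n\to[0,1]$ with compact support. Let
$v_m$ solve $Lv_m=0$ in the whole ball $B_m$, with $v_m=u$ on $\partial B_m$. In
$D_m$ the solution $u-v_m$ is bounded by $1$ in modulus, and it vanishes on
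$\partial B_m$. Hence $|u-v_m|\leq P_m$ in $B_m$, and so
$|v_m-v_{m+1}|\leq2P_{m+1}$ there. The three parts of Lemma \ref{local} give
\[
\osc_{B_k}(v_m-v_{m+1})\leq C2^{-\alpha(m-k)}c_{m+1},\qquad m>k.
\]
As $v_m=0$ for large $m$, summation yields $\osc_{B_k}v_{k+1}\leq C_1o_k$. Put
$Q=P_{k+1}+C_1o_k$. This is a solution in $D_k$, continuous on
$\overline{B}_k$. By what precedes and Lemma \ref{local} $(ii)$,
\begin{equation}\label{Q}
|u-v_{k+1}(0)|\leq Q\leq C\ \mbox{ on }B_k,\qquad
\langle Q^q\rangle_{B_k}^{1/q}\leq Co_k.
\end{equation}

{\it Step 2: the mean of the local potential.}
Let $z_k=G_{D_k}(g|\nabla u|)$. The functions $V_\pm=2Q\pm(u-v_{k+1}(0))$ are
solutions in $D_k$, with $0<Q\leq V_\pm\leq3Q$ and
$2\nabla u=\nabla V_+-\nabla V_-$. Since
$-L(V_\pm^s)=s(1-s)V_\pm^{s-2}A\nabla V_\pm\cdot\nabla V_\pm$, the function
$Y=V_+^s+V_-^s$ satisfies
\[
-LY\geq cQ^{s-2}|\nabla u|^2\geq c\,Q^{-s}|\nabla u|^2,
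\]
where we used $Q\leq C$ and $s<1$. For each $\tau>0$ it follows that
$g|\nabla u|\leq-\tau LY+C\tau^{-1}g^2Q^s$. By the maximum principle,
\begin{equation}\label{barrier}
z_k\leq C\tau Q^s+C\tau^{-1}G_{D_k}(g^2Q^s).
\end{equation}
Our choice of $q$ gives $2/n+s/q<1$. Pick $a<\infty$ so large that
$1/t:=2/n+1/a+s/q<1$. Put $\delta=n/(4a)$, $\rho_k(y)=2^{-k}|y|$ and
$\beta_k=\|\rho_k^\delta g\|_{L^n(B_k)}$. Summing a geometric series at each
point, we see that
\begin{equation}\label{beta}
\sum_{k\in\Z}\beta_k^n\leq C\|g\|_{L^n}^n.
\end{equation}
By Lemma \ref{pot}, H\"older's inequality and \eqref{Q},
\[
\langle G_{D_k}(g^2Q^s)\rangle_{B_k}\leq
C2^{k(2-n/t)}\beta_k^2\,\|\rho_k^{-2\delta}\|_{L^a(B_k)}\|Q\|^s_{L^q(B_k)}
\leq C\beta_k^2o_k^s.
\]
We average \eqref{barrier} over $B_k$ and optimize in $\tau$, to obtain
\begin{equation}\label{mean}
\langle z_k\rangle_{B_k}\leq C\beta_ko_k^s.
\end{equation}

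{\it Step 3: summation over scales.}
The function $z_k-z_{k-1}$ lies between $0$ and $z_k$, is a solution in
$D_{k-1}$, and vanishes on $B_{k-1}\setminus D$. By Lemma \ref{local} $(i)$ and
\eqref{mean}, it is at most $C\beta_ko_k^s$ on $\overline B_{k-2}$. It is then
at most $C\beta_ko_k^s(1-P_{k-2})$ in $D_{k-2}$. Now $z_k(0)\to0$ as
$k\to-\infty$, because $g|\nabla u|$ is bounded, and $D_k=D$ for large $k$.
Using \eqref{surv}, \eqref{beta} and $sn'=1$, we get
\[
G_D(g|\nabla u|)(0)\leq C\sum_k\beta_ko_k^se^{-w_{k-2}}
\leq C\|g\|_{L^n}\Bigl(\sum_ko_ke^{-w_{k-2}}\Bigr)^{1/n'}.
\]
Choose $\gamma\in(0,1)$ with $e^\gamma<2^\alpha$. As $c_j\leq1$, we have
$e^{-w_{k-2}}\leq e^{\gamma(m-k+2)}e^{-\gamma w_m}$ for $m>k$. Consequently
\[
\sum_ko_ke^{-w_{k-2}}\leq C\sum_mc_me^{-\gamma w_m}
\leq C\int_0^\infty e^{-\gamma w}\,dw\leq C.
\]
This proves Proposition \ref{key} when $n\geq3$.\boite

\subsection{The case $n=2$}

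Throughout this subsection $L$ is smooth and $D\subset\R^2$ is standard.

\begin{lemma}\label{circle}
Let $\xi\notin D$ and $R=\{r<|y-\xi|<8\kappa r\}$. Let $v$ be a continuous
subsolution in $R$, with $0\leq v\leq1$ and $v=0$ on $R\setminus D$. Then
$v\leq1-c$ on some circle in $R$ centered at $\xi$.
\end{lemma}

\pf Let $R'=\{2r<|y-\xi|<6\kappa r\}$, $\eps>0$ and
$\psi=\log\frac{1+\eps}{1+\eps-v}$. Inequality \eqref{cacc}, with
$Q=1+\eps-v$ and $\phi(Q)=1/Q$, gives $\int_{R'}|\nabla\psi|^2\leq C$. There is
$\xi'\notin D$ with $4r\leq|\xi'-\xi|\leq4\kappa r$. Then
$B(\xi',2r)\subset R'$, and $\psi$ vanishes on
$\overline B(\xi',r)\setminus D$. By \eqref{cap} and the Poincar\'e inequality
for functions vanishing on a set of given capacity \cite{Maz}, we get
$\int_{R'}\psi^2\leq Cr^2\int_{R'}|\nabla\psi|^2\leq Cr^2$. On some circle
centered at $\xi$, the integral of $r^{-1}\psi^2+r|\nabla\psi|^2$ is thus at
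most $C$. Hence $\psi\leq C_1$ on this circle, with $C_1$ independent of $\eps$.
It remains to take $\eps=e^{-C_1}/2$.\boite

Decompose $D$ into closed dyadic Whitney squares $W$, of side $\ell=\ell_W$,
with $\ell\leq\dist(W,\partial D)\leq6\ell$.

\begin{lemma}\label{plane}
Let $q>2$, and let $\Gamma\geq0$ satisfy
$\|\Gamma\|_{L^q(W)}\leq\ell_W^{2/q-1}$ for every $W$. Then
$G_D(g\Gamma)\leq C\|g\|_{L^2(D)}$ for all $g\geq0$.
\end{lemma}

\pf We may assume that $g$ and $\Gamma$ are bounded. Let
$z_W=G_D(g\Gamma1_W)$. Its maximum $M_W$ is attained on $W$. Let
$\xi_W\in\partial D$ be nearest to $W$, so that $W\subset B(\xi_W,8\ell)$, and
put $B_W=B(\xi_W,64\kappa\ell)$. By Lemma \ref{circle} and the maximum
principle, a solution in $D\cap B_W$ with values in $[0,M]$, which tends to $0$
on $\partial D\cap B_W$, is at most $(1-c)M$ on $W$.

Apply this first to $z_W-G_{D\cap B_W}(g\Gamma1_W)$. Together with Lemma
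\ref{pot}, for $1/t=1/2+1/q$, it gives
\[
M_W\leq(1-c)M_W+C\ell^{2-2/t}\|g\Gamma\|_{L^t(W)},\qquad\mbox{whence}\quad
M_W\leq C\|g\|_{L^2(W)}.
\]
Apply it next to $y\mapsto1-\omega_D^y(B_W)$. We find that
$\omega_D^y(B_W)\geq c$ on $W$, so by the maximum principle
\begin{equation}\label{z1}
z_W(x)\leq CM_W\,\omega^x_D(B_W),\qquad x\in D.
\end{equation}
Fix $x\in D$, a nearest point $\xi\in\partial D$, and $d=|x-\xi|$. We claim that
\begin{equation}\label{z2}
z_W(x)\leq CM_W\min(d/\ell,\ell/d)^\alpha.
\end{equation}
Indeed, $z_W$ is a subsolution in $\R^2\setminus W$ with compact support. Lemma
\ref{circle} and the maximum principle show that
\[
\sup_{B(\xi,r)}z_W\leq(1-c)\sup_{B(\xi,8\kappa r)}z_W
\qquad\mbox{if }8\kappa r\leq\ell,
\]
\[
\sup_{|y-\xi_W|\geq8\kappa r}z_W\leq(1-c)\sup_{|y-\xi_W|\geq r}z_W
\qquad\mbox{if }r\geq8\ell.
\]
We iterate the first inequality when $d\leq\ell$. When $d>\ell$ we iterate the
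second, noting that $|x-\xi_W|\geq d$. This proves \eqref{z2}.

For a given side $\ell$ the disks $B_W$ have bounded overlap, hence
$\sum_{\ell_W=\ell}\omega_D^x(B_W)\leq C$. Taking the geometric mean of
\eqref{z1} and \eqref{z2}, we conclude by the Schwarz inequality that
\[
\sum_Wz_W(x)\leq C\Bigl(\sum_WM_W^2\Bigr)^{1/2}
\Bigl(\sum_{\ell\in2^\Z}\min(d/\ell,\ell/d)^\alpha\Bigr)^{1/2}
\leq C\|g\|_{L^2(D)}.
\]
\boite

To prove Proposition \ref{key} when $n=2$, it remains to check that
$\Gamma=c|\nabla u|$ is eligible in Lemma \ref{plane}. Let $B$ be a disk of
radius $r$ with $3B\subset D$, on which $u$ is not constant. From \eqref{cacc},
with $Q=u-\inf_{2B}u+\osc_{2B}u$ and $\phi(Q)=1/Q$, we get
\[
\langle|\nabla u|^2\rangle_B^{1/2}\leq Cr^{-1}\osc_{2B}u.
\]
By the maximum principle, $\osc_{2B}u\leq\int_{\partial(\tau B)}|\nabla u|$ for
$2<\tau<3$. Integrating in $\tau$ gives
$\langle|\nabla u|^2\rangle_B^{1/2}\leq C\langle|\nabla u|\rangle_{3B}$.
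Gehring's lemma \cite[Ch. V]{Gia} now provides $q>2$ such that
$\langle|\nabla u|^q\rangle_B^{1/q}\leq
C\langle|\nabla u|^2\rangle_{3B}^{1/2}\leq C/r$ whenever $9B\subset D$. Each $W$
is covered by a bounded number of such disks, of radius comparable to $\ell_W$,
and the proof is complete.\boite

\section{A comparison theorem}\label{comp}

Let $L_0$, $L_1$ be smooth operators with the same matrix $A$ and with drifts
$b_0$, $b_1$. For $0\leq t\leq1$, the operator $L_t=(1-t)L_0+tL_1$ is again
smooth. Given a standard set $D$ and $f\in C(\partial D)$, let $u_t$ be the
solution of $L_tu_t=0$ with boundary values $f$.

\begin{lemma}\label{TV}
There is a constant $C_*$ such that
$|u_1-u_0|\leq C_*\|b_1-b_0\|_{L^n(D)}\osc f$.
\end{lemma}

\pf By the maximum principle we may assume that $f\in C^\infty(\R^n)$. The $L_t$
form an affine family of isomorphisms $W_0^{1,2}(D)\to W^{-1,2}(D)$. So
$t\mapsto u_t\in W^{1,2}(D)$ is of class $C^1$, with derivative
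$(-L_t)^{-1}\bigl((b_1-b_0)\cdot\nabla u_t\bigr)$. We bound the latter by
Proposition \ref{key}, applied to $L_t$, and integrate in $t$.\boite

The next result turns this additive bound into a multiplicative one. We put
\begin{equation}\label{Theta}
\Theta(t)=t\exp\Bigl(C\bigl(\log(e/t)\bigr)^{1/n'}\Bigr),\quad\Theta(0)=0,
\qquad \cC_p=\exp\bigl(C(p')^{n-1}\bigr),
\end{equation}
with suitable constants $C$ that do not depend on $p$.

\begin{proposition}\label{mult}
If $0\leq f\leq1$, then $u_1\leq\Theta(u_0)$ in $D$.
\end{proposition}

\pf By approximation we may assume that $f>0$. By Sard's theorem, for almost
every $\theta\in(0,1/8]$ all the numbers $\theta^k$, $k\geq1$, are regular
values of $u_0$ in $D$. For such a $\theta$, let
\[
m_k=\max\{u_1(x):\ x\in\overline D,\ u_0(x)\leq\theta^k\},\qquad
e_k=m_k-m_{k+1}\geq0.
\]
Suprema over the empty set are taken to be $0$. Thus $m_k=0$ for large $k$, and
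$m_k=\sum_{j\geq k}e_j$. For $k\geq2$, consider
\[
\Sigma_k=\{x\in D:\ \theta^{k+1}<u_0(x)<\theta^{k-1}\}.
\]
This set is standard. Indeed, each boundary point lies on $\partial D$ or on a
regular level surface, and $\kappa$-perfectness passes from $D$ to $\Sigma_k$ by
the maximum principle.

The function $h_k=(u_0-\theta^{k+1})/(\theta^{k-1}-\theta^{k+1})$ solves
$L_0h_k=0$ in $\Sigma_k$ and takes its values in $[0,1]$. It is at most
$\theta/(1+\theta)$ where $u_0\leq\theta^k$. Let $v_k$ solve $L_1v_k=0$ in
$\Sigma_k$ with the same boundary values as $h_k$, and let $\eta_k$ be the
supremum of $v_k$ on $\Sigma_k\cap\{u_0\leq\theta^k\}$. By Lemma \ref{TV},
\begin{equation}\label{eta}
\eta_k\leq\frac{\theta}{1+\theta}+C_*\beta_k,\qquad
\beta_k:=\|b_1-b_0\|_{L^n(\Sigma_k)}.
\end{equation}
The inequality $u_1\leq m_{k+1}+\theta^{k-1}+(m_{k-1}-m_{k+1})v_k$ holds on the
two level sets bounding $\Sigma_k$. It also holds on
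$\partial\Sigma_k\cap\partial D$, where $u_1=u_0\leq\theta^{k-1}$. So it holds
in $\Sigma_k$, and we deduce that
$e_k\leq\theta^{k-1}+\eta_k(e_{k-1}+e_k)$. Hence
\begin{equation}\label{rec}
e_k\leq\frac{\eta_k}{1-\eta_k}\,e_{k-1}+2\theta^{k-1}\qquad
\mbox{if }\eta_k\leq1/2.
\end{equation}

We use \eqref{rec} twice. Assume first that
$C_*\|b_1-b_0\|_{L^n}\leq1/8$, and take $\theta\in[1/16,1/8]$. Then
$\eta_k\leq1/4$ for all $k$, so \eqref{rec} gives $m_k\leq C2^{-k}$, and thus
$u_1\leq Cu_0^{1/4}$. In general we apply this to the pairs
$L_{i/N},L_{(i+1)/N}$, where $N\geq16C_*K$ is a fixed integer. We obtain
\begin{equation}\label{crude}
u_1\leq C_1u_0^\gamma,\qquad\gamma=4^{-N},
\end{equation}
on every standard set and for all continuous data with values in $[0,1]$.

Now fix $\theta_0\leq1/8$ such that $C_1\theta_0^\gamma\leq1/2$, and take
$\theta\in[\theta_0/2,\theta_0]$. Applied on $\Sigma_k$, inequality
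\eqref{crude} shows that $\eta_k\leq1/2$ for all $k$. The increasing function
$\eta/(1-\eta)$ is $4$-Lipschitz on $[0,1/2]$, so \eqref{eta} and \eqref{rec}
give
\[
\theta^{-k}e_k\leq(1+C\beta_k)\,\theta^{-(k-1)}e_{k-1}+C.
\]
Each point lies in at most two of the $\Sigma_j$. Therefore
$\sum_j\beta_j^n\leq2(2K)^n$ and $\sum_{j\leq k}\beta_j\leq Ck^{1/n'}$. It
follows that $e_k\leq Ck\theta^k\exp(Ck^{1/n'})$, and by summation that
$m_k\leq\theta^k\exp(Ck^{1/n'})$ with a larger $C$. This is the desired bound at
points where $\theta^{k+1}<u_0\leq\theta^k$, $k\geq1$. Where $u_0>\theta$ it
follows from $u_1\leq1$.\boite

Let $\mu_0$, $\mu_1$ be probability measures on $\partial D$ such that
$\int f\,d\mu_1\leq\Theta(\int f\,d\mu_0)$ for all smooth $f$ with
$0\leq f\leq1$. Approximation in $L^1(\mu_0+\mu_1)$ gives
$\mu_1(E)\leq\Theta(\mu_0(E))$ for Borel sets $E$. Thus $\mu_1$ has a density
$\varrho$ with respect to $\mu_0$. The choice $E=\{\varrho>e^\tau\}$ shows that
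\begin{equation}\label{tail}
\mu_0\{\varrho>e^\tau\}\leq\exp\bigl(1-c\tau^{n'}\bigr),\qquad\tau>0.
\end{equation}
Since $p'\tau\leq c\tau^{n'}/2+C(p')^n$, we get
$\int\varrho^{p'}d\mu_0\leq\exp(C(p')^n)$. By H\"older's inequality,
\begin{equation}\label{holder}
\int|f|\,d\mu_1\leq\cC_p\|f\|_{L^p(\mu_0)},\qquad1<p<\infty.
\end{equation}

We can now return to measurable coefficients. For a smooth open set
$D\Subset\Omega$, let $H_Df$ be the $A$-harmonic function in $D$ with boundary
values $f$.

\begin{theorem}\label{compar}
Assume \eqref{H}. Let $D\Subset\Omega$ be a smooth open set, $\kappa$-perfect if
$n=2$. For each $f\in C(\partial D)$ there is a unique solution
$S_Df\in C(\overline D)$ of \eqref{div} in $D$ with boundary values $f$, and
\begin{gather}
|S_Df-H_Df|\leq C\|\nabla\lambda\|_{L^n(D)}\osc f,\label{c1}\\
S_Df\leq\Theta(H_Df),\qquad H_Df\leq\Theta(S_Df)
\qquad\mbox{if }0\leq f\leq1,\label{c2}\\
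S_D|f|\leq\cC_p\bigl(H_D|f|^p\bigr)^{1/p},\quad
H_D|f|\leq\cC_p\bigl(S_D|f|^p\bigr)^{1/p}\quad\mbox{if }1<p<\infty.\label{c3}
\end{gather}
\end{theorem}

\pf The maximum principle gives uniqueness. It also reduces existence,
\eqref{c1} and \eqref{c2} to the case of smooth $f$. Once these are proved,
\eqref{c3} follows from \eqref{holder}.

Let $A_k$ and $\lambda_k$ be mollifications of $A$ and $\lambda$. Let
$\chi\in C_c^\infty(\Omega)$, with $0\leq\chi\leq1$ and $\chi=1$ near
$\overline D$. For large $k$, the drift $b_k=\chi A_k\nabla\lambda_k$ is smooth
and has $L^n$ norm at most $K$. With $\sigma_k=e^{\lambda_k}$ we have, in $D$,
\[
\dv(A_k\nabla\cdot)+b_k\cdot\nabla=\sigma_k^{-1}\dv(\sigma_kA_k\nabla\cdot).
\]
Let $u_k$ be the solution for this operator with data $f$. Let $H^{(k)}$ be the
solution operator of $\dv(A_k\nabla\cdot)$ in $D$. As $A_k\to A$ boundedly
a.e., the energy estimate shows that $H^{(k)}\varphi\to H_D\varphi$ in
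$W^{1,2}(D)$ for every smooth $\varphi$.

By Trudinger's inequality, $\sigma_k^{\pm1/2}\to\sigma^{\pm1/2}$ in $L^q(D)$ for
all $q<\infty$. By the Dirichlet principle, $\sigma_k^{1/2}\nabla u_k$ is
bounded in $L^2(D)$. Along a subsequence, $u_k$ therefore converges a.e.\ and
weakly in $W^{1,3/2}(D)$ to a bounded function $u$, while
$\sigma_k^{1/2}\nabla u_k$ converges weakly in $L^2(D)$ to
$\sigma^{1/2}\nabla u$. Thus $u$ solves \eqref{div} in $D$.

For $\xi\in\partial D$, Proposition \ref{mult} and \eqref{holder} give
$|u_k-f(\xi)|^2\leq\cC_2^2H^{(k)}|f-f(\xi)|^2$. In the limit,
$|u-f(\xi)|^2\leq\cC_2^2H_D|f-f(\xi)|^2$ a.e., hence everywhere by continuity.
So $u$ tends to $f(\xi)$ at $\xi$, and $u=S_Df$. Likewise, \eqref{c1} and
\eqref{c2} are limits of the inequalities in Lemma \ref{TV} and Proposition
\ref{mult}, for the drifts $0$ and $b_k$ taken in either order.\boite

\section{The Dirichlet problem}\label{dir}

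\subsection{Hardy classes}

Assume \eqref{H}. Fix $x_0\in\Omega$ and an exhaustion
$x_0\in\Omega_1\Subset\Omega_2\Subset\cdots$ of $\Omega$ by smooth domains,
which we take $\kappa$-perfect if $n=2$. Write $H_j=H_{\Omega_j}$ and
$S_j=S_{\Omega_j}$. For $v\in C(\Omega)$, set
\[
\|v\|_p=\sup_j\bigl(H_j|v|^p(x_0)\bigr)^{1/p},\qquad
[v]_p=\limsup_{j\to\infty}\bigl(H_j|v|^p(x_0)\bigr)^{1/p}.
\]
Let $\cU_\sigma^p(\Omega)$ be the space of solutions $U$ of \eqref{div} with
$\|U\|_p<\infty$. Let $\cH^p(\Omega)$ be the corresponding space of $A$-harmonic
functions. For $h\in\cH^p(\Omega)$, the functions $H_j|h|^p$ increase to the
least $A$-harmonic majorant of $|h|^p$, whose value at $x_0$ is $\|h\|_p^p$.

Let $\omega^x$ be the $A$-harmonic measure of $\Omega$, and
$\omega=\omega^{x_0}$. If $f\in L^p(\omega)$, then $Hf(x)=\int f\,d\omega^x$
belongs to $\cH^p(\Omega)$, with majorant $H|f|^p$. On a general domain
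$\cH^p(\Omega)$ may contain other functions, since data can differ on the two
sides of a slit. So we take $\cH^p(\Omega)$ itself as the space of data. The
condition that $U$ has the boundary values of $h$ is written $[U-h]_p=0$. It is
the counterpart of the $L^p$ convergence on inner boundaries used in
\cite[Property 1]{BFL}.

The next lemma is classical for harmonic functions, see \cite{Par}.

\begin{lemma}\label{dense}
Let $P_j$ stand for $H_j$ (resp.\ $S_j$), and let $v$ be $A$-harmonic (resp.\ a
solution of \eqref{div}) in $\Omega$. If $s>1$ and
$\sup_jP_j|v|^s(x_0)<\infty$, then for each $\eps>0$ there is a bounded solution
$\tilde v$ of the same equation with $\sup_jP_j|v-\tilde v|^s(x_0)\leq\eps$.
\end{lemma}

\pf Let $(Y_j)$ be the Markov chain with $Y_0=x_0$ whose $j$-th transition
kernel is $P_j$. Since $P_jP_k=P_k$ for $j<k$, we have
${\mathbb E}\varphi(Y_j)=P_j\varphi(x_0)$, and $v(Y_j)$ is a martingale bounded
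in $L^s$. By Doob's inequality $\sup_j|v(Y_j)|\in L^s$. If $v^N$ is the
truncation of $v$ at $\pm N$, we can thus choose $N$ so that
$P_k|v-v^N|^s(x_0)\leq\eps$ for all $k$. By Jensen's inequality,
$P_j|v-P_kv^N|^s(x_0)\leq\eps$ for $j<k$. Take for $\tilde v$ a locally uniform
limit of a subsequence of $P_kv^N$.\boite

\subsection{Dirichlet problem for the conductivity equation}

Here is our main result. The quantities $\Theta$ and $\cC_p$ are those of
\eqref{Theta}.

\begin{theorem}\label{main}
Assume \eqref{H} and let $1<p<\infty$.
\begin{itemize}
\item[(i)] For each $h\in\cH^p(\Omega)$ there is a unique solution $U=Th$ of
\eqref{div} such that $[U-h]_p=0$. The map $T$ does not depend on $p$. It is a
linear bijection from $\cH^p(\Omega)$ onto $\cU^p_\sigma(\Omega)$, and
\[
\|h\|_p\leq\|Th\|_p\leq\cC_p\|h\|_p.
\]
\item[(ii)] If $m$ is an $A$-harmonic majorant of $|h|^p$, then
$|Th|^p\leq\cC_p^p\,m$ in $\Omega$. In particular, a solution $U$ belongs to
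$\cU_\sigma^p(\Omega)$ if and only if $|U|^p$ has an $A$-harmonic majorant.
\item[(iii)] If $0\leq h\leq1$, then $0\leq Th\leq1$, $Th\leq\Theta(h)$ and
$h\leq\Theta(Th)$.
\end{itemize}
\end{theorem}

\pf Say that a solution $U$ and an $A$-harmonic function $h$ are \emph{paired}
if $[U-h]_s=0$ for some $s>1$. This relation is linear.

{\it Step 1: uniqueness and estimates.}
Let $U$ and $h$ be paired. By Harnack's inequality, $H_j|U-h|^s\to0$ locally
uniformly. Since $U-S_jh=S_j(U-h)$ and $H_jU-h=H_j(U-h)$, we get from
\eqref{c3} that
\begin{equation}\label{lim}
U=\lim_jS_jh,\qquad h=\lim_jH_jU.
\end{equation}
So each of $U$, $h$ determines the other. Passing to the limit in \eqref{c3} and
\eqref{c2} gives the pointwise inequalities in $(ii)$ and $(iii)$. Taking for
$m$ the least majorant, we find $\|U\|_p\leq\cC_p\|h\|_p$. Also
$|h|^p\leq\liminf_kH_k|U|^p$, whence $\|h\|_p\leq\|U\|_p$ by Fatou's lemma.

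{\it Step 2: bounded functions.}
Let $\zeta_k\in W_0^{1,2}(\Omega_k)$ solve $-\dv(A\nabla\zeta_k)=1$. As $\Omega$
is bounded, $\zeta_k$ increases to a bounded, continuous, positive supersolution
$\zeta$. Moreover $H_j\zeta=\zeta-\zeta_j\to0$.

For $i<k$, let $R=\Omega_k\setminus\overline\Omega_i$. If $n=2$ and
$\diam\Omega_i>\frac13\diam\Omega$, then $R$ is $\kappa$-perfect. Indeed, the
disk surrounded by an annulus of ratio $\kappa$ in $R$ lies in $\Omega_k$ and
has diameter at most $\frac13\diam\Omega$. It cannot contain the connected set
$\overline\Omega_i$, so it does not meet it. Thus Theorem \ref{compar} applies
to $R$ for large $i$.

Let $h$ be $A$-harmonic with $|h|\leq1$, and put
$\eps_i=\|\nabla\lambda\|_{L^n(\Omega\setminus\Omega_i)}$. In $R$ we have
\[
S_kh-h=(S_Rh-H_Rh)+S_R(S_kh-h).
\]
The function $S_kh-h$ vanishes on $\partial\Omega_k$ and is at most $2$ in
modulus on $\partial\Omega_i$. By the maximum principle,
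$H_R1_{\partial\Omega_i}\leq\zeta/\min_{\partial\Omega_i}\zeta$. So \eqref{c1}
and \eqref{c3} give
\[
|S_kh-h|\leq C\eps_i+M_i\,\zeta^{1/2}\quad\mbox{in }R,
\]
where $M_i$ does not depend on $k$. A locally uniform limit $U$ of a subsequence
of $S_kh$ is a bounded solution, and $U-h$ obeys the same bound in
$\Omega\setminus\overline\Omega_i$. Hence $[U-h]_2\leq C\eps_i$, which tends to
$0$ as $i\to\infty$. Since $U-h$ is bounded, $[U-h]_s=0$ for all $s<\infty$.

Conversely, let $U$ be a bounded solution. The same argument, based on
$H_kU-U=(H_RU-S_RU)+H_R(H_kU-U)$, produces a bounded $h$ paired with $U$.

{\it Step 3: existence.}
Let $h\in\cH^p(\Omega)$. Lemma \ref{dense} provides bounded $A$-harmonic $h_k$
with $\|h-h_k\|_p\to0$. Let $U_k$ be paired with $h_k$. By Step 1, $(U_k)$ is a
Cauchy sequence for $\|\cdot\|_p$. By $(ii)$ and Harnack's inequality for the
majorants, it converges locally uniformly to a solution $U$. Then
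$\|U-U_k\|_p\to0$, and $[U-h]_p\leq\|U-U_k\|_p+\|h_k-h\|_p\to0$.

{\it Step 4: surjectivity.}
Let $U\in\cU_\sigma^p(\Omega)$ and $1<t<s<p$. By \eqref{c3} with exponent $p/s$,
we have $\sup_jS_j|U|^s(x_0)<\infty$. Lemma \ref{dense} provides bounded
solutions $U_k$ with $\sup_jS_j|U-U_k|^s(x_0)\to0$. By \eqref{c3} with exponent
$s/t$, this implies $\|U-U_k\|_t\to0$. By Step 1, the functions $h_k$ paired
with $U_k$ form a Cauchy sequence for $\|\cdot\|_t$. As in Step 3, they converge
to an $A$-harmonic $h$ with $[U-h]_t=0$. Step 1 now gives
$\|h\|_p\leq\|U\|_p$, and $U=Th$ by \eqref{lim}.\boite

For $h=Hf$, point $(ii)$ is inequality \eqref{intro}. Applied to $f-f(\xi)$, it
shows that continuous data are attained at each regular boundary point $\xi$. It
also shows that $\omega_\sigma^x(E)=T(H1_E)(x)$ is countably additive in $E$.
This is the elliptic measure of \eqref{div}.

\begin{corollary}\label{expL}
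Assume \eqref{H}. For every $x\in\Omega$, the measures $\omega_\sigma^x$ and
$\omega^x$ are mutually absolutely continuous, and
\[
\int_{\partial\Omega}\exp\Bigl(c\,\Bigl|\log
\frac{d\omega_\sigma^x}{d\omega^x}\Bigr|^{n/(n-1)}\Bigr)\,d\omega^x\leq C.
\]
\end{corollary}

\pf By Theorem \ref{main} $(iii)$ the two measures are equivalent, and
\eqref{tail} holds with these measures in either order. Let
$\varrho=d\omega_\sigma^x/d\omega^x$. One order bounds
$\omega^x\{\varrho>e^\tau\}$. The other bounds
$\omega_\sigma^x\{\varrho<e^{-\tau}\}$, hence also
$\omega^x\{\varrho<e^{-\tau}\}$ because $\Theta(t)\leq Ct^{1/2}$. Altogether
$\omega^x\{|\log\varrho|>\tau\}\leq C\exp(-c\tau^{n'})$.\boite

On Lipschitz domains, boundary values are non-tangential limits. We denote by
$\cM$ the non-tangential maximal function. For such domains it is known
\cite{CFMS}, \cite[Ch. 1]{Ken} that $\cH^p(\Omega)=\{Hf:f\in L^p(\omega)\}$,
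that $Hf$ has non-tangential limit $f$ $\omega$-a.e.\ when $f\in L^1(\omega)$,
and that $f\mapsto\cM Hf$ is bounded on $L^q(\omega)$ for $q>1$.

\begin{corollary}\label{lip}
Assume \eqref{H}, with $\Omega$ a Lipschitz domain, and let $1<p<\infty$.
\begin{itemize}
\item[(i)] For each $f\in L^p(\omega)$, the function $U=THf$ is the only member
of $\cU^p_\sigma(\Omega)$ with non-tangential limit $f$ $\omega$-a.e.
\item[(ii)] Let $\mu$ be a measure on $\partial\Omega$, for instance $\omega$.
Suppose that for some $q\in(1,p)$ we have $L^q(\mu)\subset L^1(\omega)$ and
$f\mapsto\cM Hf$ is bounded on $L^q(\mu)$. Then $f\mapsto\cM THf$ is bounded on
$L^p(\mu)$.
\end{itemize}
\end{corollary}

\pf For each rational $a$, Theorem \ref{main} gives
$|U-a|^p\leq\cC_p^pH|f-a|^p$. At $\omega$-a.e.\ $\xi$, the non-tangential upper
limit of $|U-a|$ is therefore at most $\cC_p|f(\xi)-a|$ for all such $a$.
Letting $a\to f(\xi)$ shows that $U$ has limit $f(\xi)$. Uniqueness follows,
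since $TH$ maps $L^p(\omega)$ onto $\cU_\sigma^p(\Omega)$. As for $(ii)$, put
$s=p/q$. If $f\in L^p(\mu)$, then $f\in L^s(\omega)$ and
$(\cM THf)^s\leq\cC_s^s\,\cM H|f|^s$. It remains to take norms in
$L^q(\mu)$.\boite

\begin{remark}
{\rm Let $A=I$. On a bounded Dini-smooth planar domain, $\omega$ is comparable
to arclength, and the class $\cU^p$ of \cite{BFL} is ours by
\cite[Remark 5]{BFL}. Unbounded domains reduce to bounded ones by a M\"obius
map. So Corollary \ref{lip} gives the existence, uniqueness and maximal estimate
of \cite[Thm 3]{BFL} for $\log\sigma\in W^{1,2}$ and all $p\in(1,\infty)$. In
$(ii)$ one may also weight arclength by any $A_p$ weight. This includes powers
of the trace of $\sigma$, the kind of weight that occurs in \cite{BBC}. In any
dimension, by \cite{Dah}, $(ii)$ applies to surface measure for $p\geq2$ on
Lipschitz domains, and for all $p>1$ on $C^1$ domains.}
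\end{remark}

\subsection{Conjugate functions}

Let $n=2$ and $A=I$. If $U$ solves \eqref{div}, the form
$\sigma(\partial_1U\,dx_2-\partial_2U\,dx_1)$ is closed. When its periods
vanish, it has a primitive $V$, called a $\sigma$-conjugate of $U$. The latter
solves \eqref{div} with $1/\sigma$ in place of $\sigma$.

\begin{theorem}\label{conj}
Assume \eqref{H} with $n=2$, $A=I$ and $\Lambda^{-1}\leq\sigma\leq\Lambda$. Let
$1<p<\infty$, and let $U\in\cU^p_\sigma(\Omega)$ have a $\sigma$-conjugate $V$
with $V(x_0)=0$. Then $V\in\cU^p_{1/\sigma}(\Omega)$ and
$\|V\|_p\leq C(p,\Lambda,K,\kappa)\|U\|_p$. In particular, $|U+iV|^p$ has a
harmonic majorant.
\end{theorem}

\pf Let $O\Subset\Omega$ be a smooth $\kappa$-perfect domain, $y\in O$ and
$M\geq1$. Suppose that $|U|\leq1$ and $|V-V(y)|\leq M$ on $O$. Let $G$ be the
Green operator of the Laplacian in $O$. By Meyers' estimate \cite{Mey} and
Caccioppoli's inequality, $c|\nabla U|$ is eligible in Lemma \ref{plane} for
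some $q=q(\Lambda)>2$. Hence $G(|\nabla\lambda||\nabla U|)\leq C$. We have
$\Delta U=-\nabla\lambda\cdot\nabla U$ and $\Delta V=\nabla\lambda\cdot\nabla V$,
so that
\[
\Delta U^2=2|\nabla U|^2-2U\nabla\lambda\cdot\nabla U,\quad
\Delta(V-V(y))^2=2|\nabla V|^2+2(V-V(y))\nabla\lambda\cdot\nabla V.
\]
The right sides lie in $L^t_{loc}(\Omega)$ for some $t>1$, so Green's formula
$H_Ov-v=G(\Delta v)$ applies. The first identity gives $G|\nabla U|^2\leq C$.
Since $|\nabla V|\leq\Lambda|\nabla U|$, the second one then gives
\begin{equation}\label{exit}
H_O\bigl((V-V(y))^2\bigr)(y)\leq CM.
\end{equation}
By exhaustion, \eqref{exit} remains true if the $\kappa$-perfect domain
$O\Subset\Omega$ is not smooth.

We conclude with a distribution function argument in the manner of \cite{BGS}.
Run a Brownian motion from $x_0$ until it leaves $\Omega_j$. Let $U^*$, $V^*$ be
the maxima of $|U|$, $|V|$ along the path. Given $a>0$, let $y$ be the first
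point of the path where $|V|=a$. On the event $\{V^*>2a,\ U^*<a/M\}$, the point
$y$ lies in a component $O$ of
\[
\{x\in\Omega_j:\ |U(x)|<a/M,\ |V(x)-V(y)|<a\},
\]
and the path next leaves $O$ at a point where $|V-V(y)|=a$. By the maximum
principle $O$ is $\kappa$-perfect. The strong Markov property and \eqref{exit},
applied to $MU/a$ and $MV/a$, yield
\[
{\mathbb P}(V^*>2a,\ U^*<a/M)\leq CM^{-1}\,{\mathbb P}(V^*\geq a).
\]
Integrating against $pa^{p-1}da$, we get
$2^{-p}{\mathbb E}(V^*)^p\leq M^p{\mathbb E}(U^*)^p+CM^{-1}{\mathbb E}(V^*)^p$.
As $V^*$ is bounded, the last term is absorbed for $M$ large.

Finally, let $s=(1+p)/2$. By \eqref{c3}, $|U|^s\leq\cC_s^sH_j|U|^s$ in
$\Omega_j$. Doob's inequality with exponent $p/s$ gives
${\mathbb E}(U^*)^p\leq CH_j|U|^p(x_0)$. Therefore
$H_j|V|^p(x_0)\leq{\mathbb E}(V^*)^p\leq C\|U\|_p^p$ for all $j$. The last
assertion follows from Theorem \ref{main} $(ii)$.\boite

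\section{Sharpness}\label{sharp}

We take $A=I$ and write $r=|x|$. A direct computation shows that $U=x_nF(r)$
solves \eqref{div} in $\{x_n>0\}$, with $\sigma=e^{\lambda(r)}$, as soon as
\begin{equation}\label{radial}
\lambda'=-\frac{rF''+(n+1)F'}{rF'+F}.
\end{equation}

{\it The space $L^n$ cannot be replaced by weak $L^n$.}
Let $\Omega\subset\{x_n>0\}$ be a smooth bounded domain whose boundary contains
a neighborhood of $0$ in $\{x_n=0\}$. Given $p$, choose $m\in(1,n)$ with
$p(m-1)<n-1$, and let $F=r^{-m}$. By \eqref{radial}, $\lambda'$ is a multiple of
$1/r$. So $\nabla\lambda$ lies in weak $L^n$, and in $L^t(\Omega)$ for all
$t<n$. The function $|U|^p\leq r^{-p(m-1)}$ is majorized by a multiple of the
Poisson integral of $|\xi|^{-p(m-1)}$ in the half-space. Thus
$U\in\cU^p_\sigma(\Omega)$. It is unbounded, although its boundary values are
essentially bounded. This is incompatible with \eqref{intro} and the uniqueness
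in Corollary \ref{lip}.

When $n=2$, the same happens with $\sigma$ bounded above and below. Take
$\sigma=\sigma(\vartheta)$ smooth and positive in the polar angle, and small
near $0$ and $\pi$. The first Dirichlet eigenvalue $\gamma^2$ of
$-(\sigma\varphi')'=\gamma^2\sigma\varphi$ on $(0,\pi)$ can be made less than
$p^{-2}$ in this way, and we let $U=r^{-\gamma}\varphi(\vartheta)$.

\medskip
{\it The exponent in $\Theta$ cannot be lowered.}
Let $0<a<1/n'$. On the half-ball of small radius $r_0$, let $F$ be the multiple
of $\exp((\log1/r)^a)$ such that $F(r_0)=1$. By \eqref{radial},
$\lambda'=O(r^{-1}(\log1/r)^{a-1})$, so $\nabla\lambda\in L^n$. The function
$U$ is continuous up to the boundary, where it agrees with $h=x_n$. Hence
$U=Th$. On the $x_n$ axis, $U/h$ is a constant multiple of
$\exp((\log1/h)^a)$. So $1/n'$ is optimal in Theorem \ref{main} $(iii)$, and
\eqref{intro} fails for $p=1$ with any constant. The exponent in Corollary
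\ref{expL} is optimal as well, since a larger one would improve $(iii)$ by
H\"older's inequality.

\medskip
{\it Planar domains cannot be arbitrary.}
Let $\Omega=\{0<r<1/e\}\subset\R^2$ and $\sigma=(\log1/r)^2$, so that
$\nabla\log\sigma\in L^2(\Omega)$. Then $U=1-1/\log(1/r)$ is a nonzero bounded
solution which vanishes on the outer circle. The origin has harmonic measure
zero, so $[U]_p=0$ for any exhaustion, and uniqueness fails.

\section{Conclusion}\label{concl}

Multiplying a conductivity by a factor $\sigma$ with $\nabla\log\sigma\in L^n$
preserves solvability of the Dirichlet problem in every Hardy class of exponent
$p\in(1,\infty)$. No condition on the boundary is needed when $n\geq3$, and
uniform perfectness is enough when $n=2$. We have not determined exactly which
planar domains have this property, nor whether Theorem \ref{conj} has a weighted
version for unbounded $\sigma$ on such domains. The Neumann problem and the
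density conjecture of \cite{BFL} were not considered here.

\bigskip
\noindent{\Large\bf Appendix}
\appendix
\numberwithin{equation}{section}

\medskip\noindent
Both proofs below handle a large drift by splitting its norm along level sets.
This device goes back to Bottaro and Marina \cite{BM} and is used extensively in
\cite{Mou}.

\section{Proof of Lemma \ref{local} $(ii)$}\label{appA}

Adding a small constant, we may assume that $Q$ is bounded away from zero. By
\cite[(1.3)]{Sak} and a chain of balls, there is $a_0>0$ such that
$\langle Q^{a_0}\rangle_{\frac32B}^{1/a_0}\leq C\inf_BQ$. Put $2^*=2n/(n-2)$. It
is enough to prove, for $0<a<1$ and $\eta\in C_c^\infty(2B)$, that
\begin{equation}\label{moser}
\|\eta Q^{a/2}\|_{L^{2^*}}^2\leq CR,\qquad R:=\int Q^a|\nabla\eta|^2.
\end{equation}
Indeed, as in Moser's iteration, \eqref{moser} raises the exponent from $a$ to
$an/(n-2)$ on a smaller ball. Finitely many steps lead from an exponent below
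$a_0$ to $q$.

For $j\in\Z$, let $\beta_j$ be the $L^n$ norm of $b$ on
$\{2^j<Q\leq2^{j+1}\}$. Let $\gamma_j=\max(1-a,\beta_j^2/\eps)$, where $\eps>0$
is to be chosen. Define a continuous function $\phi$ by $\phi(1)=1$ and
$-\tau\phi'(\tau)=\gamma_j\phi(\tau)$ on $(2^j,2^{j+1}]$. Since
$\sum_j\beta_j^n\leq K^n$, the sum $\sum_j(\gamma_j-1+a)$ is bounded in terms of
$n,K,a,\eps$. Thus $\phi(\tau)$ is comparable to $\tau^{a-1}$. Put
\[
I=\int\eta^2|\phi'(Q)||\nabla Q|^2,\qquad
X=\sum_j2^j\phi(2^j)\,\|\eta\|^2_{L^{2^*}(\{Q>2^j\})}.
\]
The sum $X$ is finite because $Q$ is bounded, and the left side of
\eqref{moser} is at most $CX$. Below, $C_0$ depends only on $n,\Lambda,a$.

On $\{2^j<Q\leq2^{j+1}\}$ we have
$\phi(Q)^2/|\phi'(Q)|\leq2^{j+1}\phi(2^j)/\gamma_j$. So \eqref{cacc} and
H\"older's inequality give $I\leq CR+C_0\eps X$. Next, Sobolev's inequality for
$\eta\min((Q-2^{j-1})^+,2^{j-1})$ shows that
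\[
\|\eta\|^2_{L^{2^*}(\{Q>2^j\})}\leq
C_04^{-j}\int_{\{2^{j-1}<Q<2^j\}}\eta^2|\nabla Q|^2
+C_0\int_{\{Q>2^{j-1}\}}|\nabla\eta|^2.
\]
In the first integral, $|\phi'(Q)|\geq(1-a)2^{-j}\phi(2^j)$. Multiplying by
$2^j\phi(2^j)$ and summing, we get $X\leq C_0I+CR$. With $\eps=1/(2C_0^2)$, the
two inequalities give $X\leq CR$.\boite

\section{Proof of Lemma \ref{pot}}\label{appB}

We may assume that $F$ is bounded and $\|F\|_{L^t(D)}=1$. Let $z=G_DF$, and let
$\eps>0$ be small. The levels
\[
l_j=\inf\{k\geq0:\ |\{z>k\}|\leq2^{-j}|D|\},\qquad j\geq0,
\]
increase from $0$ to $\sup z$. By inserting at most $N=(K/\eps)^n$ further
levels, we obtain a nondecreasing sequence $(k_i)_{i\geq0}$ such that $b$ has
$L^n$ norm at most $\eps$ on each set $\{k_i<z<k_{i+1}\}$. Put
$d_i=k_{i+1}-k_i$. Put also $m_i=2^{-j}|D|$ if the $i$-th interval comes from
$[l_j,l_{j+1}]$. Then
\[
|\{z>k_i\}|\leq m_i,\qquad|\{z\geq k_{i+1}\}|\geq m_i/2\ \mbox{ if }d_i>0,
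\qquad m_{i+l}\leq2^{N-l}m_i.
\]
Let $z_i=\min((z-k_i)^+,d_i)$, and set
\[
E_i=\|\nabla z_i\|_{L^2},\qquad J_i=\int_{\{z>k_i\}}|b||\nabla z|,\qquad
\Psi_i=m_i^{1/t'}+J_i.
\]
Below, $C_0$ depends only on $n$ and $\Lambda$. Testing the equation with $z_i$
gives $E_i^2\leq\Lambda d_i\Psi_i$. The embedding $W_0^{1,1}\subset L^{n'}$
gives $d_i\leq C_0m_i^{1/n-1/2}E_i$. Hence $E_i\leq C_0m_i^{1/n-1/2}\Psi_i$, and
\[
d_i\leq C_0m_i^{2/n-1}\Psi_i,\qquad
J_i-J_{i+1}\leq\eps\,m_i^{1/2-1/n}E_i\leq C_0\eps\Psi_i.
\]
Fix $\eps$ so that $\rho=(1-C_0\eps)^{-1}$ satisfies
$1<\rho<\min(2^{1/2},2^{1/t'})$. Then $J_i\leq\rho(J_{i+1}+m_i^{1/t'})$.
Moreover
$\rho^lJ_{i+l}\leq\rho^l\|b\|_{L^\infty(D)}\|\nabla z\|_{L^2}m_{i+l}^{1/2}$,
which tends to $0$ as $l\to\infty$. Iterating, we get
\[
J_i\leq\sum_{l\geq0}\rho^{l+1}m_{i+l}^{1/t'}\leq Cm_i^{1/t'},\qquad
\mbox{so that}\quad d_i\leq Cm_i^{2/n-1/t}.
\]
Both assertions follow, since $\int_Dz\leq\sum_id_im_i$, $\sup z=\sum_id_i$ and
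$m_i\leq2^{N-i}|D|$.\boite

\end{document}
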